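\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SO}{\operatorname{SO}_0(1,2)}

\begin{document}

\title{Heavy particles in non-stationary flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{83C80, 53C50, 57K20}

\begin{abstract}
We study globally hyperbolic, spatially compact flat $(2+1)$-spacetimes with spinning particles, in the sense of Barbot and Meusburger, without assuming that they are stationary. When all cone angles are smaller than $\pi$, we determine their holonomies for arbitrary spins. Either the spacetime is stationary, or its linear holonomy is that of a hyperbolic cone surface, and then every translation part occurs. When the spins vanish, we classify the spacetimes themselves: each non-stationary holonomy belongs to exactly two maximal spacetimes, one expanding and one contracting. This proves a conjecture of Bonsante and Seppi. The dichotomy fails in the presence of spin, as we show by constructing closed universes that contract, bounce and expand again.
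\end{abstract}

\maketitle

\section{Introduction}

In $(2+1)$-dimensional gravity without cosmological constant, spacetime is flat away from its sources. A point particle appears as a singular line whose holonomy is a screw motion. The angle $\theta$ of the screw records the mass $2\pi-\theta$, and its translation records the spin \cite{Sta,DJH}. A non-zero spin creates closed timelike curves in a cylinder around the line. Barbot and Meusburger \cite{BM} proposed a notion of global hyperbolicity that tolerates these cylinders. They proved that a spatially compact spacetime which is globally hyperbolic in this sense, and \emph{stationary}, comes from a Euclidean cone surface and a closed one-form. They asked for examples and for a classification in the non-stationary case.

Without particles the classification is due to Mess \cite{Mes}, see also \cite{Bar,Bon}. In genus at least two, the linear holonomy is Fuchsian, the translation part is arbitrary, and each holonomy belongs to two maximal spacetimes. The mathematical work on non-stationary spacetimes with particles has concentrated on the spinless case. Benedetti and Guadagnini \cite{BG} built families of examples, and Brunswic \cite{Bru2} treated the limit of cone angle zero. Bonsante and Seppi \cite{BS} classified the spacetimes that contain a uniformly convex Cauchy surface. They showed that this assumption is a real restriction when large cone angles are allowed, and conjectured that it is automatic when all angles are smaller than $\pi$ and the quantity $\cA$ below is positive. Convexity is also assumed in \cite{CT}. To our knowledge the conjecture has remained open.

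In this article we remove both stationarity and convexity for \emph{heavy} particles, that is, for cone angles $\theta_i<\pi$. Let $M$ be globally hyperbolic and spatially compact, with $n\geq1$ heavy particles on a closed surface $\Sigma$, and put
\begin{equation}\label{area}
\cA=\sum_{i=1}^n(2\pi-\theta_i)-2\pi\chi(\Sigma).
\end{equation}
For arbitrary spins we prove that $\cA\geq 0$, and that $M$ is stationary if and only if $\cA=0$. If $\cA>0$, the possible holonomies are exactly the affine deformations of the holonomies of hyperbolic cone metrics with angles $\theta_i$ (Theorem \ref{thm:hol}). The bound $\pi$ is sharp.

For vanishing spins we obtain the full analogue of the theorem of Mess. If $\cA>0$, the maximal extension of $M$ contains a uniformly convex Cauchy surface, as Bonsante and Seppi conjectured. It is therefore one of two spacetimes determined by the holonomy, and its particles have either a finite past or a finite future (Theorem \ref{thm:main}). The convex surface is found by mean curvature flow. The hypothesis $\theta_i<\pi$ enters twice: it keeps the curvature of the flow bounded at the particles, and, through the holonomy, it prevents the surfaces from collapsing.

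One would like the same dichotomy to hold for all spins. We show that it is false: spin can stop a collapse, and there are non-stationary spacetimes with three heavy particles that live forever in both time directions (Theorem \ref{thm:bounce}). Thus, for non-zero spins, what we classify is the holonomy. We do not determine all the spacetimes that share it.

\section{The model: particles with spin and global hyperbolicity}

\subsection{A single particle}

We write Minkowski space as $\R^{1,2}=\C\times\R$, with quadratic form $|w|^2-u^2$, and denote by $\HH^2$ its future unit hyperboloid. For $\theta>0$ and $\sigma\in\R$, put $\kappa=\sigma/\theta$. The spacetime $M_{\theta,\sigma}$ of a particle with cone angle $\theta$ and spin $\sigma$ has the metric
\[
dr^2+r^2d\varphi^2-(ds+\kappa\,d\varphi)^2,\qquad r\geq0,\quad \varphi\in\R/\theta\Z,\quad s\in\R,
\]
which is singular along $r=0$. Its developing map is $(re^{i\varphi},s+\kappa\varphi)$, so its holonomy rotates by $\theta$ about the vertical axis and translates by $\sigma$ along it.

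The level sets of $s$ are spacelike exactly where $r>|\kappa|$. If $\sigma\neq0$, they meet the surface $r=|\kappa|$ in \emph{null circles}. A \emph{CTC cylinder} is a region $\{r<|\kappa|,\ s\in I\}$, where $I$ is an open interval, and its side $r=|\kappa|$ is its \emph{CTC surface}. A \emph{flat spacetime with particles} is a connected, oriented and time-oriented three-manifold $M$ locally modelled on the spaces $M_{\theta,\sigma}$. Its singular set is denoted by $\Delta$.

\subsection{Global hyperbolicity}

\begin{defi}[after \cite{BM}]\label{def:gh}
A flat spacetime $M$ with $n$ particles is \emph{globally hyperbolic and spatially compact} if the following conditions hold.
\begin{enumerate}
\item Each spinning particle is the axis of a CTC cylinder. The closures of these cylinders are disjoint from each other and from the other particles.
\item The complement $M^*$ of the cylinders contains a \emph{Cauchy surface} $S$. This is a compact surface, smooth away from the particles, spacelike away from its boundary, and bounded by one null circle on each CTC surface. It is met exactly once by each inextendible timelike curve in $M^*$ that does not spiral onto a null circle.
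\end{enumerate}
\end{defi}

Curves that spiral onto a null circle exist already in $M_{\theta,\sigma}$ and can miss any given level set of $s$, which is why we discard them explicitly. For vanishing spins the definition is the usual one.

Cap each boundary circle of $S$ by a level disc of $s$, and smooth the corner. This gives a closed surface $\Sigma$ of genus $g$, which meets the particles at points $p_1,\dots,p_n$. It is transverse to a unit future timelike vector field $Z$ that equals $\partial_s$ near the particles and the CTC cylinders. The flow lines of $Z$ identify $M\setminus\Delta$ with $\Sigma^*\times\R$, where $\Sigma^*=\Sigma\setminus\{p_1,\dots,p_n\}$. We regard spacetimes as marked by this identification. We put $\Gamma=\pi_1(\Sigma^*)$ and denote by $\gamma_i$ a positive loop around $p_i$.

For spinless particles we use the theorem of Choquet-Bruhat and Geroch, extended to this setting in \cite{Bru1}. A \emph{Cauchy extension} is an isometric embedding that sends Cauchy surfaces to Cauchy surfaces. Every globally hyperbolic spacetime has a unique \emph{maximal} Cauchy extension, in which all the others embed. Hence, if $M$ is maximal and a globally hyperbolic spacetime $U$ shares with $M$ a neighbourhood of a common Cauchy surface, then $U$ embeds in $M$.

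\subsection{Holonomy}\label{sec:killing}

The holonomy of $M\setminus\Delta$ is a pair $\hol=(\rho,\tau)$, where $\rho:\Gamma\to\SO$ is the linear part and $\tau$ is a class in $H^1(\Gamma,\R^{1,2}_\rho)$. As in \cite{BM}, $M$ is \emph{stationary} if $M\setminus\Delta$ has a timelike Killing field.

If $\rho$ fixes a point of $\HH^2$, this point defines a parallel timelike field, and $M$ is stationary. If $\rho$ fixes no non-zero vector, then $M$ has no non-zero Killing field at all. Indeed, such a field develops to an invariant field $y\mapsto Ly+c$. Then $L\in\mathfrak{so}(1,2)\cong\R^{1,2}$ is fixed by $\rho$, and if $L=0$, so is $c$.

\section{Construction of non-stationary flat spacetimes}

In this section the cone angles need not be small. We only assume that $n\geq1$ and $\theta_i\notin2\pi\Z$.

\subsection{Hyperbolic surfaces with cone singularities}\label{sec:hyp}

For $\cA>0$, let $\cT_\theta$ be the space of isotopy classes of hyperbolic metrics on $\Sigma$ with cone angle $\theta_i$ at $p_i$. It has dimension $6g-6+2n$, and its elements have area $\cA$. Let $\rho_h$ be the holonomy of $h\in\cT_\theta$.

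The two ends of a geodesic arc between cone points develop to the distinct centres of two non-trivial rotations. Hence $\rho_h$ fixes no non-zero vector, and $H^1(\Gamma,\R^{1,2}_{\rho_h})$ has dimension $-3\chi(\Sigma^*)=6g-6+3n$. For any class $\tau$, the isometry $\hol(\gamma_i)$ is a screw motion about a timelike line. We call its translation $\sigma_i$ the $i$-th spin of $\tau$. The map $\tau\mapsto(\sigma_1,\dots,\sigma_n)$ is the restriction of cohomology to the ends of $\Sigma^*$. It is onto, since by Poincar\'e duality its cokernel embeds in the dual of the space of invariant vectors. The classes with given spins thus form an affine space of dimension $6g-6+2n$.

If all $\theta_i<\pi$, we will use two known facts. First, $\rho_h$ determines $h$ \cite{Mon1}. Second, every essential simple arc between cone points, and every essential non-peripheral simple closed curve, is homotopic in $\Sigma^*$ to a geodesic \cite[Section 4]{TWZ}. The lengths of these geodesics are bounded below by some $\ell=\ell(h)>0$. So for such an arc, the centres of the rotations at its two ends are at distance at least $\ell$. For such a closed curve $\gamma$, the isometry $\rho_h(\gamma)$ moves every point of $\HH^2$ by at least $\ell$.

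\subsection{Spacetimes ruled by timelike lines}

The stationary spacetimes of \cite{BM} are swept out by parallel timelike lines. We now let the direction of the lines vary.

\begin{lemma}\label{lem:ruled}
Let $F,V:\widetilde\Sigma^*\to\R^{1,2}$ be smooth maps, equivariant under $\hol=(\rho,\tau)$ and under $\rho$ respectively, with $V$ future timelike. Suppose that each $p_i$ has a collar with polar coordinates $\varrho\leq\varrho_0$, $\psi\in\R/\theta_i\Z$, on a lift of which, in suitable Minkowski coordinates,
\begin{equation}\label{collar}
V=(a\varrho e^{i\psi},1),\qquad F=(b\varrho e^{i\psi},\kappa_i\psi),\qquad a>0,\ b\in\C .
\end{equation}
Let $I$ be an open interval such that, for all $t\in I$:
\begin{enumerate}
\item the function $\zeta=at+b$ satisfies $\varrho_0|\zeta|>|\kappa_i|$ and $|\kappa_i\,\partial_t\arg\zeta|<1$;
\item outside the open collars, $F+tV$ is a spacelike immersion.
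\end{enumerate}
Then $\Phi(x,t)=F(x)+tV(x)$ is the developing map of a globally hyperbolic, spatially compact spacetime $\Sigma\times I$, with holonomy $\hol$, cone angles $\theta_i$ and spins $\kappa_i\theta_i$. The lines $\{x\}\times I$ are timelike geodesics, and $t$ is an affine parameter on those with $x\in\Sigma^*$.
\end{lemma}

\begin{proof}
Outside the collars $\Phi$ is an immersion, because $V$ is timelike and the level sets of $t$ are spacelike. On a collar, $\Phi$ is the developing map of $M_{\theta_i,\kappa_i\theta_i}$ composed with
\[
r=|\zeta|\varrho,\qquad \varphi=\psi+\arg\zeta,\qquad s=t-\kappa_i\arg\zeta .
\]
By (1), this is a diffeomorphism onto a region that contains a closed CTC cylinder, and $s$ is an increasing function of $t$ alone.

Thus $t:M^*\to I$ is proper, and its level sets are spacelike surfaces bounded by null circles. It increases strictly along future timelike curves. Suppose that along an inextendible one, $t$ tends to a limit in $I$. The curve cannot accumulate at an interior point of $M^*$, because $dt$ is timelike there and the curve would converge. So it spirals onto a null circle. Hence each level set is a Cauchy surface.
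\end{proof}

\subsection{Expanding and contracting spacetimes}

\begin{prop}\label{prop:ends}
Let $h\in\cT_\theta$ and $\tau\in H^1(\Gamma,\R^{1,2}_{\rho_h})$. Then $(\rho_h,\tau)$ is the holonomy of a globally hyperbolic, spatially compact spacetime with cone angles $\theta_i$ that is foliated by future complete timelike geodesics. It is also the holonomy of one that is foliated by past complete timelike geodesics.
\end{prop}

\begin{proof}
Let $G$ be the developing map of $h$, and let $d$ be the distance to the cone points. Choose a function $f$ with $|df|<1$ that equals $\log\cosh d$ on small collars, and put $V=e^{-f}G$. Then $V$ is a spacelike immersion. On the collars it has the form \eqref{collar}, with $\varrho=\tanh d$ and $a=1$.

With a partition of unity, construct an equivariant map $F$ that has the form \eqref{collar} on the collars, with $b=0$ and $\kappa_i=\sigma_i/\theta_i$. Outside the collars, $t^{-1}d(F+tV)$ tends uniformly to $dV$ as $|t|\to\infty$. So Lemma \ref{lem:ruled} applies to $I=(T,\infty)$ and to $I=(-\infty,-T)$ for large $T$.
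\end{proof}

\subsection{Spacetimes that bounce}

With spin, a contracting and an expanding phase can belong to the same spacetime. The following construction adapts two ideas from the theory of Margulis spacetimes: a translation part is an infinitesimal deformation of a hyperbolic surface \cite{GM}, and a deformation that changes all lengths in the same sense gives a fibration by timelike lines \cite{DGK}. The effect resembles the bounce caused by spin in Einstein--Cartan cosmology \cite{Tra}.

\begin{theorem}\label{thm:bounce}
Let $g_0$ be a Euclidean metric on $\Sigma$ with $n\geq1$ cone points, whose angles are not multiples of $2\pi$. For small $\eps>0$ there is a globally hyperbolic, spatially compact flat spacetime $M_\eps$ with $n$ particles and the following properties.
\begin{enumerate}
\item Its spins are non-zero and have the same sign. As $\eps\to0$, they tend to zero and the cone angles tend to those of $g_0$.
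\item It is foliated by timelike geodesics, including the particles, that are complete in both directions.
\item It has no non-zero Killing field.
\end{enumerate}
If $g_0$ is the double of an acute triangle, all cone angles of $M_\eps$ are smaller than $\pi$.
\end{theorem}

\begin{proof}
1. \emph{The holonomy.} Take a geodesic triangulation of $g_0$ with vertices $p_i$. Replace each triangle by the hyperbolic triangle whose sides are $\eps$ times as long. This gives a hyperbolic metric with cone angles $\theta_i(\eps)$ and holonomy $\rho_\eps$. The angles of the triangles are smooth even functions of $\eps$. To leading order, each is smaller than its Euclidean value by a third of the area of the triangle. Hence $\theta_i'(\eps)$ is negative and of order $\eps$.

Let $z:\widetilde\Sigma^*\to\C$ be the developing map of $g_0$, with holonomy $z\mapsto\lambda_\gamma z+c_\gamma$. Each $\rho_\eps(\gamma)$ is a product of rotations through angles of the triangles and of translations along their edges. So, suitably normalised, it is smooth at $\eps=0$, and
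\begin{equation}\label{expansion}
\rho_\eps(\gamma)=(1+\eps K_{c_\gamma})R_{\lambda_\gamma}+O(\eps^2),
\end{equation}
where $R_\lambda(w,u)=(\lambda w,u)$ and $K_c(w,u)=(uc,\operatorname{Re}\bar cw)$.

Identify $\mathfrak{so}(1,2)$ equivariantly with $\R^{1,2}$ so that $K_c$ corresponds to $(ic,0)$. Then $\tau_\eps=(\partial_\eps\rho_\eps)\rho_\eps^{-1}$ is a cocycle, and we put $\hol_\eps=(\rho_\eps,\tau_\eps)$. Differentiating a rotation of angle $\theta_i(\eps)$ about a moving centre shows that the spins are $\theta_i'(\eps)$, up to a common sign. Moreover, $(iz,0)$ is equivariant under $\hol_0$.

\medskip
2. \emph{The maps $F$ and $V$.} We define them locally. On a small disc in $\Sigma^*$, put $V=(\eps z,1)$ and $F=(iz,0)$ on one lift, and extend equivariantly.

Near $p_i$, write $z=z_i+\varrho e^{i\psi_0}$ on one lift, and put $\psi=\psi_0\,\theta_i(\eps)/\theta_i(0)$. The axis of $\hol_\eps(\gamma_i)$ depends smoothly on $\eps$, because $\theta_i(0)\notin2\pi\Z$. It is the image of the vertical axis under an isometry with linear part $1+\eps K_{z_i}+O(\eps^2)$ and translation part $(iz_i,0)+O(\eps)$. In the coordinates given by this isometry, define $V$ and $F$ by \eqref{collar}, with $a=\eps$, $b=i$ and $\kappa_i=\sigma_i/\theta_i(\eps)=O(\eps)$.

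Glue the local maps with a fixed partition of unity, leaving them unchanged on fixed collars $\varrho\leq\varrho_0$. By \eqref{expansion}, each local map, and hence each glued map, satisfies
\[
V=(\eps z,1)+O(\eps^2),\qquad F=(iz,0)+O(\eps)
\]
in $C^1$ on compact subsets of $\widetilde\Sigma^*$.

\medskip
3. \emph{Conclusion.} On a fundamental domain for the complement of the collars,
\[
d(F+tV)=\big((\eps t+i)\,dz,\,0\big)+O\big(\eps(1+\eps|t|)\big).
\]
Since $|\eps t+i|\geq(1+\eps|t|)/\sqrt2$, condition (2) of Lemma \ref{lem:ruled} holds for all $t\in\R$ once $\eps$ is small. Condition (1) holds because $|\zeta|\geq1$, $|\partial_t\arg\zeta|\leq\eps$ and $\kappa_i=O(\eps)$. We take $M_\eps=\Sigma\times\R$. Along each particle, $s$ ranges over all of $\R$. Finally, $\rho_\eps$ fixes no non-zero vector, so Section \ref{sec:killing} gives (3).
\end{proof}

The Cauchy surfaces of $M_\eps$ look like $(\Sigma,g_0)$ dilated by the factor $\sqrt{1+\eps^2t^2}$.

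\section{Classification of the holonomies}

From now on $n\geq1$ and all cone angles lie in $(0,\pi)$.

\begin{theorem}\label{thm:hol}
Let $M$ be a globally hyperbolic, spatially compact flat spacetime with heavy particles of arbitrary spins. Then $\cA\geq0$.
\begin{enumerate}
\item If $\cA=0$, then $M$ is stationary.
\item If $\cA>0$, then $M$ has no non-zero Killing field, and its linear holonomy is $\rho_h$ for a unique $h\in\cT_\theta$.
\end{enumerate}
Conversely, if $\cA>0$, every pair $(\rho_h,\tau)$ with $h\in\cT_\theta$ and $\tau\in H^1(\Gamma,\R^{1,2}_{\rho_h})$ is the holonomy of such a spacetime.
\end{theorem}

The first case occurs only for three particles on a sphere, and is described by \cite{BM}. The proof follows the pattern of \cite{Mes}: we compute a characteristic number of $\rho$ and show that its value forces $\rho$ to be geometric.

\subsection{The volume of the linear holonomy}

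Let $\rho:\Gamma\to\SO$ send each $\gamma_i$ to a non-trivial rotation. Each lift of a point $p_i$ then determines a centre of rotation in $\HH^2$. Let $f:\widetilde\Sigma^*\to\HH^2$ be an equivariant map which, near each of these lifts, is constant and equal to that centre. Put
\[
\vol(\rho)=\int_{\Sigma^*}f^*d\mathrm{Area}.
\]
By the theorem of Stokes, this does not depend on $f$.

Consider a triangulation of $\Sigma$ with vertices $p_1,\dots,p_n$, in which sides and vertices of a triangle may be identified. Each triangle has a \emph{straightening}: the geodesic triangle in $\HH^2$ spanned by the three centres of one of its lifts. The volume is the sum of the signed areas of the straightenings, since the areas between the images of the edges and the corresponding geodesic segments cancel in pairs. In particular, it is continuous in $\rho$.

\begin{lemma}\label{lem:vol}
The linear holonomy of $M$ satisfies $\vol(\rho)=\cA$.
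\end{lemma}

\begin{proof}
The field $Z$ along $\Sigma$ develops to a map $f$ as above. The bundle $Z^\perp$, with the connection obtained by orthogonal projection, is the pull-back by $f$ of $T\HH^2$. Its curvature form is therefore $-f^*d\mathrm{Area}$.

Projection along $Z$ identifies $T\Sigma^*$ with $Z^\perp$, and so gives a metric and a metric connection on $\Sigma^*$. Near $p_i$ these are the metric and the connection of the Euclidean cone of angle $\theta_i$, whatever the spin. The Gauss--Bonnet formula reads $-\vol(\rho)+\sum_i(2\pi-\theta_i)=2\pi\chi(\Sigma)$.
\end{proof}

\subsection{Straightening triangulations}

The next proposition is the analogue for cone surfaces of a theorem of Goldman \cite{Gol}. It is closely related to the description of relative character varieties by Mondello \cite{Mon2}. We give a direct proof of the statement that we need.

\begin{prop}\label{prop:goldman}
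Suppose that $\rho(\gamma_i)$ is a rotation of angle $\theta_i\in(0,\pi)$ for each $i$, and that $\vol(\rho)=\cA$. Then either $\rho$ fixes a point of $\HH^2$, or $\rho=\rho_h$ for some $h\in\cT_\theta$.
\end{prop}

\begin{proof}
If $\chi(\Sigma^*)\geq0$, then $\Gamma$ is cyclic and $\rho$ fixes a point. Otherwise, choose a triangulation with vertices $p_i$. It has $k=-2\chi(\Sigma^*)$ triangles, and $\cA=\pi k-\sum_i\theta_i$.

\medskip
1. Assume first that no straightening is degenerate. Measure the angle $a\in(0,2\pi)$ of each corner counterclockwise, from its first side to its second in the order given by the orientation of $\Sigma$. A positively oriented triangle has three angles $a<\pi$ and signed area $\pi-\sum a$. A negatively oriented one has three angles $a>\pi$ and signed area $5\pi-\sum a<0$. The angles at $p_i$ add up to $\theta_i+2\pi m_i$, with an integer $m_i\geq0$. If $k_-$ triangles are negative, then
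\begin{equation}\label{count}
\vol(\rho)=\cA+4\pi k_--2\pi\sum_i m_i ,
\end{equation}
so that $\sum_i m_i=2k_-$.

Give each corner of a negative triangle the weight $a/\pi-1\in(0,1)$. Each negative triangle has total weight greater than $2$. If $j\geq1$ weighted corners lie at $p_i$, their total weight is smaller than $j$. It is also smaller than $2m_i+1-j$, because $\theta_i<\pi$. One of these two integers is at most $m_i$. So the sum of all weights is at most $\sum_i m_i=2k_-$, which forces $k_-=0$ and $m_i=0$.

Thus all straightenings are positive, and their angles at $p_i$ add up to $\theta_i$. They glue to a metric $h\in\cT_\theta$ with holonomy $\rho$.

\medskip
2. In general, we approximate. As $\Gamma$ is free, its representations in $\SO$ form a connected analytic manifold. If $A\in\SO$ is parabolic or a rotation of angle in $(0,\pi)$, then $A-A^{-1}\in\mathfrak{so}(1,2)\cong\R^{1,2}$ is a non-zero vector fixed by $A$. So near $\rho$, a straightening is degenerate exactly when the determinant of three such vectors vanishes. This determinant is an analytic function on the whole manifold. It does not vanish at the holonomy of a complete hyperbolic metric of finite area on $\Sigma^*$, where the three vectors represent distinct ideal points.

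Hence $\rho$ is a limit of representations $\rho'$ without degenerate straightenings. Their angles $\theta_i'$ tend to $\theta_i$. By \eqref{count}, $\vol(\rho')-\cA(\theta')$ lies in $2\pi\Z$, so by continuity it is eventually zero. Step 1 applies to $\rho'$. In particular, all angles of its straightenings stay away from $\pi$.

\medskip
3. If no edge shrinks to a point as $\rho'\to\rho$, the limit triangles are non-degenerate and Step 1 concludes the proof. Otherwise, consider the subcomplex formed by the shrinking edges and the triangles that shrink to a point. Let $K$ be a component of it, with $n_0$ vertices, $n_1\geq1$ edges and $n_2$ triangles. If $K=\Sigma$, all centres coincide and $\rho$ fixes a point.

Suppose that $K\neq\Sigma$. Then $n_0-n_1+n_2\leq1$. The angle sum of each triangle of $K$ tends to $\pi$. There are $2n_1-3n_2\geq0$ other triangles that have a side in $K$. Each has exactly one shrinking side, and the sum of its two angles adjacent to that side tends to $\pi$. Adding the angles at the vertices of $K$ gives
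\[
2\pi(n_1-n_2)\leq\sum_{p_i\in K}\theta_i<\pi n_0\leq\pi(1+n_1-n_2).
\]
Hence $n_1\leq n_2$, which contradicts $2n_1\geq3n_2$ and $n_1\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hol}]
By Lemma \ref{lem:vol}, Proposition \ref{prop:goldman} applies to the linear holonomy of $M$. If $\rho$ fixes a point, then $\cA=\vol(\rho)=0$ and $M$ is stationary. Otherwise $\rho=\rho_h$, and $\cA>0$ is the area of $h$. Uniqueness of $h$ and the absence of Killing fields follow from Sections \ref{sec:hyp} and \ref{sec:killing}. The converse is Proposition \ref{prop:ends}.
\end{proof}

\begin{remark}\label{rem:sharp}
The theorem fails if the angle $\pi$ is allowed. Take the metric $-dt^2+t^2dx^2+dy^2$, with $t>0$ and $x,y\in\R/\Z$, and divide by $(x,y)\mapsto(-x,-y)$. The quotient has four particles of angle $\pi$ on a sphere, so $\cA=0$. Its linear holonomy contains a boost and a half-turn that reverses the fixed vector of the boost. It therefore has no Killing field.
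\end{remark}

\section{Classification of spacetimes with spinless particles}

For a spacelike surface with future unit normal $N$, we denote by $B=dN$ the shape operator, by $H$ its trace and by $|B|$ its Hilbert--Schmidt norm. A Cauchy surface is \emph{uniformly convex} if its principal curvatures lie between two positive constants or between two negative constants. A maximal spacetime that contains such a surface is called \emph{expanding} in the first case and \emph{contracting} in the second.

\begin{theorem}\label{thm:main}
Let $M$ be a maximal globally hyperbolic, spatially compact flat spacetime with spinless heavy particles and $\cA>0$.
\begin{enumerate}
\item $M$ contains a uniformly convex Cauchy surface $S$.
\item If $M$ is expanding, the future of $S$ is foliated by future complete timelike geodesics, including the particles, and the timelike curves in the past of $S$ have bounded length. The time-reversed statement holds if $M$ is contracting. In particular, $M$ cannot be both.
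\item Every pair $(\rho_h,\tau)$ with $h\in\cT_\theta$ and vanishing spins is the holonomy of exactly two such spacetimes, one expanding and one contracting.
\end{enumerate}
\end{theorem}

Part (1) is the conjecture of \cite{BS}. Part (3) follows from it and from their classification, which we recall.

\begin{theorem}[Bonsante--Seppi \cite{BS}]\label{thm:bs}
Fix cone angles in $(0,2\pi)$ with $\cA>0$. The marked expanding spacetimes with spinless particles of these angles are in bijection with the tangent bundle of $\cT_\theta$. The spacetime associated with $(h,\xi)$ has linear holonomy $\rho_h$. Under an identification $\R^{1,2}\cong\mathfrak{so}(1,2)$, its translation part is the derivative of $h\mapsto\rho_h$ in the direction $J\xi$, where $J$ is the complex structure of Teichm\"uller space.
\end{theorem}

To prove (1) we run the mean curvature flow. For smooth spacelike hypersurfaces this flow was developed by Ecker and Huisken \cite{EH}, and the curvature estimate below is that of Ecker \cite{Eck}. Our use of the normalised area is modelled on the reduced volume of Fischer and Moncrief \cite{FM}. What has to be added is control at the particles, and a proof that the flow neither collapses nor leaves $M$.

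\subsection{The heat equation on a cone}

Let $C_\theta$ be the Euclidean cone of angle $\theta<\pi$, and put $\nu=2\pi/\theta>2$. Fix $\beta\in(0,1)$ with $2+\beta<\nu$ for all the cone angles of $M$.

We define H\"older norms on $C_\theta$ by lifting to the universal cover of the punctured cone and taking the supremum of the usual norms over all half-planes whose boundary passes through the tip. The gradient of a $C^{2+\beta}$ function has a limit at the tip. This limit is invariant under the rotation by $\theta$, so
\begin{equation}\label{grad}
|Du|=O(r).
\end{equation}
Schauder estimates on cones go back to \cite{Don}, and the better regularity for angles below $\pi$ is used in \cite{Bre}. In our case there is a short proof.

\begin{lemma}\label{lem:schauder}
Let $f\in C^{\beta,\beta/2}(C_\theta\times[0,1])$ have compact support. The problem $u_t-\Delta u=f$, $u|_{t=0}=0$, posed away from the tip, has a unique bounded solution, and
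\[
\|u\|_{C^{2+\beta,1+\beta/2}}\leq C\,\|f\|_{C^{\beta,\beta/2}} .
\]
\end{lemma}

\begin{proof}
Uniqueness follows from the maximum principle, after adding a small multiple of $\log r$ to exclude the tip.

For existence, normalise $\|f\|=1$ and write $f=f_0+f_1$, where $f_0$ is the mean over $\varphi$. The radial Laplacian does not depend on $\theta$, so $f_0$ is handled by the classical estimate on $\R^2$.

The remainder has mean zero and satisfies $|f_1|\leq Cr^\beta$. Solve the equation for $f_1$ on the annulus $\eps<r<1/\eps$ with zero boundary values. The solution $u$ has mean zero on each circle. Let $w(r,t)$ be its norm in $L^2(d\varphi)$. By the inequality of Wirtinger, wherever $w>0$,
\[
w_t-w_{rr}-\frac{w_r}{r}+\frac{\nu^2}{r^2}\,w\leq Cr^\beta .
\]
The function $Cr^{2+\beta}/(\nu^2-(2+\beta)^2)$ is a positive supersolution, so $w\leq C'r^{2+\beta}$ independently of $\eps$. Let $\eps\to0$.

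Now apply the classical interior estimates on parabolic cylinders of size comparable to $r$. For $r\leq1$ they give $|u|\leq Cr^{2+\beta}$, $|Du|\leq Cr^{1+\beta}$ and $|D^2u|+|u_t|\leq Cr^\beta$. They also bound the H\"older seminorms of $D^2u$ and $u_t$ uniformly on these cylinders. Together, these bounds give the estimate near the tip. Away from the tip it is classical, since $|u|\leq\sup|f_1|$.
\end{proof}

Freezing coefficients now gives the local Schauder estimates, and solvability on closed cone surfaces, for linear parabolic equations with H\"older coefficients whose principal part at the tips is $\Delta$. The usual contraction argument then gives short-time existence for quasilinear equations of this type.

We call a Cauchy surface \emph{regular} if, near each particle, it is the graph $s=u$ of a $C^{2+\beta}$ function. Its curvature $|B|$ is then bounded.

Regular surfaces exist. Near a particle, any Cauchy surface is a graph with $u(0)=0$ and $|Du|<1$ away from the tip. Inside a fixed small circle, truncate $u$ above and below by $\pm(1-\eta)\max(r-\eta,0)$. For small $\eta$ this does not change $u$ near the circle. The result vanishes near the tip and has Lipschitz constant smaller than $1$, so it can be smoothed to a spacelike graph.

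\subsection{Surfaces with bounded curvature}

By Theorem \ref{thm:hol}, the linear holonomy of $M$ is $\rho_h$ for some $h$. Let $\ell=\ell(h)$ be as in Section \ref{sec:hyp}. A \emph{box} of size $R$ is an isometric copy in $M$ of the region $\{r\leq R,\ |s|\leq R\}$ of Minkowski space or of some $M_{\theta_i,0}$.

\begin{lemma}\label{lem:boxes}
There are $r_0>r_1>0$, depending only on $h$, with the following property. Let $S\subset M$ be a regular Cauchy surface with $|B|\leq1$. Then:
\begin{enumerate}
\item each point $p_i\in S$ is the centre of a box of size $r_0$;
\item each point of $S$ outside the parts $r<r_0/2$ of these boxes is the centre of a Minkowski box of size $r_1$.
\end{enumerate}
Each of these boxes meets $S$ in a graph with $|Du|\leq1/10$.
\end{lemma}

\begin{proof}
Let $\widetilde S$ be the universal cover of the regular part of $S$, and let $F:\widetilde S\to\R^{1,2}$ be the developing map. The Gauss map $N:\widetilde S\to\HH^2$ is $1$-Lipschitz. Hence, on a graph over a disc of radius $R$ that is horizontal at its centre, $N$ stays within distance $R$ of the vertical.

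\medskip
1. \emph{Graphs around the particles.} Near $p_i$, the surface is a graph over a disc in $C_{\theta_i}$, horizontal at the tip by \eqref{grad}. Enlarge this disc for as long as the graph stays embedded in $S$ and meets no other particle. If this stops at a small radius $R$, then either a radius ends at another particle, or two radii end at the same point of $S$.

In both cases we get a simple arc of length at most $2R$ between particles. It is essential. This is clear in the first case. In the second, an inessential arc would lift to two radii from the same lift of $p_i$ with the same endpoint. Both would be lifts of the same horizontal segment under the vertical projection, which is a local diffeomorphism on $\widetilde S$, and so they would coincide.

The Gauss image of the arc joins the centres of the rotations at its ends. Hence $\ell\leq2R$. This gives embedded graphs of a radius $R_0$ that depends only on $h$, and which we take small. Put $r_0=R_0/2$.

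\medskip
2. \emph{Graphs around the other points.} Let $x$ be a point at intrinsic distance at least $r_0/4$ from the particles, lifted to $\widetilde S$. It has a neighbourhood $D\subset\widetilde S$ that $F$ maps injectively onto a graph over the disc of radius $r_0/8$ in the tangent plane at $x$.

Suppose that the projection to $S$ first fails to be injective at a radius $R$ much smaller than $r_0$. Two radii then form a simple loop $\gamma\neq1$ of length at most $2R$, and $\rho(\gamma)$ moves $N(x)$ by at most $2R$. If $\gamma$ is not peripheral, this gives $\ell\leq2R$.

If $\gamma$ is peripheral, then $\hol(\gamma)$ is a rotation of angle $\pm\theta_i$ about a timelike line, because the spin vanishes. It moves both $N(x)$ and $F(x)$ by $O(R)$. So its axis has a direction within $O(R)$ of $N(x)$, and passes within $O(R)$ of $F(x)$. The axis therefore meets $F(D)$ at a point $F(y)$ with $d(x,y)=O(R)$. Then $d(x,\gamma y)=O(R)$ as well, so $\gamma y\in D$. But $F(\gamma y)=F(y)$, which forces $\gamma y=y$. This is impossible.

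Hence $R$ is bounded below in terms of $h$. We get embedded graphs of a uniform radius $R_1<R_0$, and we put $r_1=R_1/2$.

\medskip
3. \emph{The boxes.} Give $U=S\times(-\frac12,\frac12)$ the flat metric pulled back by $F+\lambda N$, namely
\[
-d\lambda^2+g_S\big((1+\lambda B)\,\cdot\,,(1+\lambda B)\,\cdot\,\big).
\]
Over each of the graphs above, of radius $R=R_0$ or $R_1$, and for $|\lambda|\leq R$, the map $F+\lambda N$ differs from the identity of the local model by $O(R)$ in $C^1$. At a particle this is meant on each half-plane. The map is thus an embedding, and its image contains the box of size $R/2$.

In particular, $U$ is a flat spacetime with particles. It is globally hyperbolic, since $\lambda$ is a proper time function, and it agrees with $M$ near $S$. As $M$ is maximal, $U$ embeds in $M$.
\end{proof}

Multiplying the metric of $M$ by a constant does not change $h$. So if $|B|\leq1/\delta$, the lemma holds with boxes of sizes $r_0\delta$ and $r_1\delta$.

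\subsection{Mean curvature flow}

We move a regular Cauchy surface with velocity $HN$. Writing nearby surfaces as graphs along the flow lines of $Z$ turns this into a quasilinear parabolic equation on $\Sigma$. In a box it reads
\begin{equation}\label{mcf}
u_t=g^{jk}u_{jk},\qquad g^{jk}=\delta^{jk}+\frac{u_ju_k}{1-|Du|^2}.
\end{equation}
By \eqref{grad}, the principal part at the tips is $\Delta$. So there is a solution $S_t$ of class $C^{2+\beta,1+\beta/2}$ on a maximal interval $[0,t_*)$, and it is smooth away from the particles. Each $S_t$ is a closed spacelike surface that separates the two ends of $M$. Future causal curves cross it in one direction only, so it is a regular Cauchy surface.

\begin{prop}\label{prop:flow}
The flow exists in $M$ for all $t>0$ and satisfies $|B|^2\leq1/(2t)$. After the metric of $M$ is divided by $t$, the surface $S_t$ is covered by graphs in boxes of uniform size, with $|Du|\leq1/10$ and with $C^{2+\beta}$ norms bounded independently of $t$.
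\end{prop}

\begin{proof}
1. \emph{The curvature estimate.} Away from the particles, $Q=|B|^2$ satisfies \cite{Eck}
\[
(\partial_t-\Delta_{S_t})Q=-2|\nabla B|^2-2Q^2 .
\]
Fix $t_1<t_*$. On the region swept out up to time $t_1$, choose a function $\chi\leq0$ that equals $\log r$ near the particles and is smooth elsewhere. Near a particle,
\[
(\partial_t-\Delta_{S_t})\log r=-g^{jk}(\log r)_{jk}=O(1),
\]
because $\log r$ is harmonic on the cone and $g^{jk}-\delta^{jk}=O(r^2)$. So $(\partial_t-\Delta_{S_t})\chi\leq C$ for $t\leq t_1$.

For $\eps>0$, consider $W=Q-1/(2t)+\eps(\chi-Ct)$. Since $Q$ is bounded, $W$ tends to $-\infty$ at the particles and as $t\to0$. At a positive maximum we would have $Q>1/(2t)$, and then
\[
0\leq(\partial_t-\Delta_{S_t})W\leq-2Q^2+\frac1{2t^2}<0 .
\]
So $W\leq0$. Letting $\eps\to0$ gives the estimate.

\medskip
2. \emph{Uniform regularity.} Fix $t_0\in(0,t_*)$ and rescale parabolically so that $t_0=1$. Then $|B|\leq1$ for $t\geq1/2$. Consider the boxes of Lemma \ref{lem:boxes} for $S_1$.

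For as long as $S_t$ crosses one of them in a graph with $|Du|\leq1/2$, the curvature bound and \eqref{mcf} give $|D^2u|+|u_t|\leq C$. By interpolation,
\[
|u(t)-u(1)|\leq C|t-1|,\qquad |Du(t)-Du(1)|\leq C|t-1|^{1/2}.
\]
By continuity, there is a constant $c>0$, depending only on $h$, such that the graphs persist with $|Du|\leq1/2$ for $|t-1|\leq c$ and $t<t_*$. Points of $S_t$ move with bounded speed in these boxes. So, for smaller $c$, the parts of the graphs within three quarters of the radius still cover $S_t$.

The coefficients of \eqref{mcf} are Lipschitz in space and $\frac12$-H\"older in time. The Schauder estimates therefore bound $u$ in $C^{2+\beta,1+\beta/2}$ on slightly smaller discs, for $t\geq1-c/2$. At $t=1$ this is the last assertion of the proposition.

\medskip
3. \emph{Long-time existence.} Suppose that $t_*<\infty$, and apply Step 2 with $t_*/t_0<1+c$. As $t\to t_*$, the surfaces stay in finitely many fixed boxes and converge to a regular Cauchy surface. The flow can be continued from it, which contradicts the maximality of $t_*$.
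\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
1. Let $k_1,k_2$ be the principal curvatures of $S_t$, and put $w=1-tH^2$. By Proposition \ref{prop:flow},
\begin{equation}\label{pinch}
w\geq t\,(2|B|^2-H^2)=t\,(k_1-k_2)^2\geq0 .
\end{equation}
The area $|S_t|$ has derivative $\int_{S_t}H^2$. The particles do not contribute, since the boundary term on a circle $r=\eps$ is $O(\eps^2)$. Hence
\[
\frac{d}{dt}\,\frac{|S_t|}{t}=-\frac1t\cdot\frac1t\int_{S_t}w .
\]
The function $|S_t|/t$ is positive, and $dt/t$ is not integrable at infinity. So there are times $t_j\to\infty$ at which $t^{-1}\int_{S_t}w$ tends to $0$.

This quantity is the integral of $w$ in the rescaled metric. In that metric, by Proposition \ref{prop:flow}, $w$ is uniformly H\"older on embedded discs of uniform size. If $w\geq\eta$ at some point, then $w\geq\eta/2$ on a set whose area is bounded below in terms of $\eta$ and $h$. It follows that $\sup_{S_{t_j}}w\to0$.

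By \eqref{pinch} and the definition of $w$, both $\sqrt{t_j}\,k_1$ and $\sqrt{t_j}\,k_2$ are uniformly close to the same number $\pm1/2$. The sign is constant because the surface is connected. Thus $S_{t_j}$ is uniformly convex for large $j$.

\medskip
2. Let $S$ be a uniformly convex Cauchy surface. Up to time reversal, $M$ then contains a regular one with principal curvatures at least $k>0$: this is the surface found in Step 1 or, if $S$ is given, the surface obtained from it in \cite{BS}, which is orthogonal to the particles. The map $F+\lambda N$ is an immersion for all $\lambda\geq0$. As in Lemma \ref{lem:boxes}, it defines a Cauchy extension of a neighbourhood of $S$, which embeds in $M$. Its normal lines are inextendible to the future, so it contains the whole future of $S$. This gives the foliation.

Now let $y$ lie in the past of $S$. By global hyperbolicity there is a longest causal curve from $y$ to $S$, of length $L$. A causal curve that crosses or leaves a particle at an interior point can be lengthened, because $\theta_i<2\pi$. So the longest curve is a straight segment, possibly inside a particle, and it is orthogonal to $S$. If its endpoint is moved on $S$ by a small vector $\xi$, its squared length becomes
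\[
L^2+L\langle B\xi,\xi\rangle-|\xi|^2+o(|\xi|^2).
\]
Maximality gives $L\leq1/k$. The particles thus have a finite past, whereas in a contracting spacetime they have an infinite one.

\medskip
3. The map $h\mapsto\rho_h$ is injective. It is also an immersion, since the edge lengths of a geodesic triangulation determine $h$ smoothly and are distances between centres of rotations of $\rho_h$. Its derivative takes values in the classes with vanishing spins, which form a space of dimension $6g-6+2n=\dim\cT_\theta$. The derivative is therefore an isomorphism onto that space.

By Theorem \ref{thm:bs}, each $(\rho_h,\tau)$ with vanishing spins is the holonomy of exactly one expanding spacetime. Composing the developing map with $-\mathrm{Id}$ and reversing time exchanges expanding and contracting spacetimes, and replaces $\tau$ by $-\tau$. So there is also exactly one contracting spacetime with this holonomy. By Step 1 there are no others, and by Step 2 these two are different.
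\end{proof}

Chen and Tamburelli \cite{CT} proved that a maximal flat spacetime with spinless heavy particles which contains a strictly convex Cauchy surface orthogonal to the particles has a unique foliation by surfaces of constant mean curvature orthogonal to the particles. Their hypothesis can now be dropped.

\begin{cor}
Every maximal globally hyperbolic, spatially compact flat spacetime with spinless heavy particles and $\cA>0$ has a unique foliation by constant mean curvature surfaces orthogonal to the particles.
\end{cor}

\section{Outlook and conclusions}

For heavy particles, stationarity is not a hypothesis that has to be imposed: it is equivalent to the equality $\cA=0$. When $\cA>0$, the Euclidean cone surface and the class of a closed one-form that appear in \cite{BM} are replaced by a hyperbolic cone surface and a twisted cohomology class. These data describe all holonomies, for all spins. For vanishing spins, together with a direction of time, they describe all maximal spacetimes.

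Theorem \ref{thm:bounce} shows that the last statement does not extend to spinning particles in the same form. The spacetimes $M_\eps$ are not stationary, yet their particles have neither a beginning nor an end. Our proof of Theorem \ref{thm:main} breaks down at a definite place. The Cauchy surfaces become null along the CTC surfaces, so their curvature is unbounded there and the maximum principle is lost. We do not know how many inextendible spacetimes can share a holonomy with non-zero spins, nor which holonomies give a bounce.

For lighter particles, Remark \ref{rem:sharp} and the examples in \cite{BS} show that new types of spacetimes appear. The latter are built from two particles whose cone angles add up to more than $2\pi$. It would be interesting to know whether, for $\cA>0$, a uniformly convex Cauchy surface exists whenever there is no such pair.

\end{document}
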